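# Likelihood ratio tests of the molecular clock with a growing number of taxa

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felsenstein's test of the molecular clock refers a likelihood ratio statistic to the chi-square distribution with $n-2$ degrees of freedom, where $n$ is the number of taxa. We determine when this is valid as $n$ grows. We consider time-reversible substitution models whose branch lengths are of a common order $\delta$, at most a small constant, and maximize the likelihood over lengths of that order. With $k$ sites, let $m=k\delta$ be at least a power of $\log n$. Up to smaller terms, the statistic is then the sum of $n-2$, a positive shift of order $n/m$, and a normal variable with variance $2(n-2)$. Hence the chi-square approximation holds if and only if $m/n^{1/2}\to\infty$. If $m/n^{1/2}\to0$, a true clock is rejected with probability tending to one. A Bartlett correction and the parametric bootstrap both restore the nominal size once $m$ exceeds $n^{1/3}$ by a logarithmic factor.

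## 1 Introduction

The Markov model of sequence evolution [Felsenstein (1981)] places $n$ taxa at the leaves of a binary tree and gives each branch $e$ a length $t_e$. At each of $k$ independent sites, a state passes along $e$ from a vertex $v$ to its child $v'$ with probabilities
$$\mathbb P(\sigma_{v'}=b\mid\sigma_v=a)=P_{t_e}(a,b),\qquad P_t=e^{tQ},$$
where $Q$ is a rate matrix. Only the leaf states are observed. The molecular clock hypothesis says that all leaves are equally far from the root. It underlies the dating of divergences from sequence data, and Felsenstein's likelihood ratio test (LRT) is the standard way to check it.

The test uses the chi-square distribution with $n-2$ degrees of freedom. Its justification is the theorem of Wilks (1938), with $n$ fixed and $k\to\infty$. Current trees often have thousands of taxa, and the $2n-3$ branch lengths may outnumber the sites. To our knowledge, the null distribution has not been derived for growing $n$. How long must the sequences be for the test to keep its size? When they are shorter, does calibration by simulation repair it?

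We study these questions when all branches have length of order $\delta\le\delta_0$, where $\delta_0$ is a constant. The relevant sample size is $m=k\delta$, the order of the expected number of substitutions on a branch. For $m$ at least a power of $\log n$, we obtain three results.

- The statistic is shifted upward by a term of exact order $n/m$, whose leading part for small $\delta$ is explicit.
- The chi-square approximation holds if and only if $m/n^{1/2}\to\infty$. The test is anticonservative when $m\asymp n^{1/2}$, and its size tends to one below that order.
- A Bartlett correction and the parametric bootstrap are valid when $m$ exceeds $n^{1/3}$ by a logarithmic factor. This includes a range where the usual test almost always rejects.

There are three obstacles. First, the ancestral states are hidden, so every derivative of the log-likelihood depends on all leaves. We localize the derivatives by a Peierls argument for independent copies of the hidden states. Second, the clock constrains whole paths, and the restricted inverse information is not diagonally dominant. We bound it by representing its columns through electrical currents. Third, under asymmetric models, distant branches are correlated through ancestral states. The terms most affected by this cancel through a Bartlett identity.

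### 1.1 Related work

Goldman (1993) advocated Monte Carlo calibration of phylogenetic LRTs, and Brown and Yang (2011) examined the clock test by simulation. Theory for growing trees has mostly concerned recovery of the topology [e.g., Roch and Sly (2017)].

The closest work on branch lengths is that of Clancy, Lyu and Roch (2025a, b). They treat the symmetric two-state model in the same short-branch regime, also with a parameter box. They show that the expected Hessian decays exponentially off the diagonal, and that the log-likelihood is strongly concave when $k$ is exponential in the diameter of the tree. They do not study tests. We need decay for derivatives up to order five, for general $Q$ and much smaller $k$.

For exponential families with $p$ parameters and $k$ observations, Portnoy (1988) obtained a normal limit for the LRT when $p^{3/2}/k\to0$. Sharp thresholds are known for several multivariate tests [He et al. (2021)] and for logistic regression [Chardon, Pathak and Zhivotovskiy (2026)]. Our threshold allows $k\ll p$, because each site is informative about every branch. Yan et al. (2023) proved Wilks-type theorems for the $\beta$-model and the Bradley–Terry model by combining a fourth-order expansion, a nearly diagonal information matrix and a martingale limit theorem for a quadratic form. We use these devices too, but here the third- and fourth-order terms cannot be discarded. For fixed dimension, their mean is the correction of Lawley (1956).

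Section 2 treats the chi-square test and Section 3 the corrected tests. Section 4 discusses limitations, and Section 5 contains all proofs.

## 2 Wilks-type theorems for the clock test

Let the rooted binary tree and the matrix $Q$ be known. We assume that $Q$ acts on a finite alphabet, has positive off-diagonal entries, and is reversible with respect to a distribution $\pi$. It is scaled so that $\sum_a\pi_a|Q_{aa}|=1$, and the root state has law $\pi$. This covers the Jukes–Cantor, HKY and general time-reversible models.

By reversibility, the two branches at the root enter the likelihood only through their sum. We merge them into one edge $e_0$ and write $\mathcal E$ for the resulting set of $2n-3$ edges. The log-likelihood of the leaf patterns $x_1,\dots,x_k$ is $L(t)=\sum_i\log p_t(x_i)$.

Under the clock, leaves have height zero and branch lengths are differences of heights. As the $n-1$ internal heights vary, $t$ ranges over a linear space $\mathcal V\subset\mathbb R^{\mathcal E}$ of dimension $n-1$. Fix $K>2$ and put $\Theta_1=[\delta/K,K\delta]^{\mathcal E}$. Let $\Theta_0$ be the set of points of $\Theta_1\cap\mathcal V$ whose two root branches are nonnegative. Define
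$$\Lambda=2\Big\{\max_{\Theta_1}L-\max_{\Theta_0}L\Big\},\qquad r=n-2,\qquad m=k\delta .$$

**Condition A.** The true parameter $t^*$ lies in $\Theta_0$, and every branch of the rooted tree has length in $[\delta/K_0,K_0\delta]$, where $K_0\in(1,K/2)$ is fixed.

The tree, $t^*$, $\delta$ and $k$ may all vary with $n$. We write $\mu_e=kt_e^*$.

To define the shift, let $M_j=\mathbb E\nabla^jL(t^*)$ and $H_j=\nabla^jL(t^*)-M_j$. The Fisher information is $J=-M_2$. For a subspace with basis matrix $B$, put
$$G=B(B^\top JB)^{-1}B^\top,\qquad z=GH_1,\qquad w=H_2z+\tfrac12M_3[z,z,\cdot],$$
and, with $[z^j]$ denoting contraction with $j$ copies of $z$,
$$A_2=H_1^\top z,\qquad A_3=H_2[z^2]+\tfrac13M_3[z^3],\qquad A_4=\tfrac13H_3[z^3]+\tfrac1{12}M_4[z^4]+w^\top Gw. \tag{1}$$
Write $G_1$ and $G_0$ for the matrices belonging to $\mathbb R^{\mathcal E}$ and $\mathcal V$. Let $b_n=b_n(t^*)$ be the value of $\mathbb E(A_3+A_4)$ for $\mathbb R^{\mathcal E}$ minus its value for $\mathcal V$. The quantities in (1) are invariant under linear changes of coordinates.

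**Theorem 1.** *There are an absolute constant $c_*$ and a constant $\delta_0(Q,K)>0$ with the following property. Suppose that Condition A holds, $\delta\le\delta_0$ and $m\ge(\log n)^{c_*}$. Put $\varepsilon_n=(\log n)^{c_*/3}m^{-1/2}$, so that $\varepsilon_n\to0$.*

*(a) As $n\to\infty$,*
$$\Lambda=r+b_n+(2r)^{1/2}Z_n+O_p\{\varepsilon_n(n^{1/2}+n/m)\},\qquad Z_n\xrightarrow{\ L\ }N(0,1).$$

*(b) For large $n$, $b_n$ is positive and $b_n\asymp n/m$. More precisely, let $R$ be the orthogonal projection onto the orthogonal complement of $\{(\mu_e^{-1/2}t_e)_e:t\in\mathcal V\}$, and let*
$$\beta_n=\frac12\sum_e\frac{R_{ee}^2}{\mu_e}-\frac13\sum_{e,f}\frac{R_{ef}^3}{(\mu_e\mu_f)^{1/2}}.$$
*Then $b_n=\beta_n+O\{(\delta^{1/8}+\varepsilon_n)n/m\}$ and $r/(18Km)\le\beta_n\le Kr/(2m)$.*

The number $\beta_n$ is the Bartlett term for independent Poisson counts with means $\mu_e$. It has the same form as the Bartlett factor of empirical likelihood [DiCiccio, Hall and Romano (1991)].

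Comparing the shift with the standard deviation $(2r)^{1/2}$ gives the threshold. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Corollary 1.** *Under the assumptions of Theorem 1,*
$$\sup_x|\mathbb P(\Lambda\le x)-\mathbb P(\chi^2_{n-2}\le x)|\to0\quad\text{if and only if}\quad m/n^{1/2}\to\infty .$$
*If $b_n/(2r)^{1/2}\to\lambda\in[0,\infty]$, the size of the nominal level $\alpha$ chi-square test tends to $1-\Phi(z_\alpha-\lambda)$. In particular, it tends to one if $m/n^{1/2}\to0$.*

For fixed $\delta$, the condition is that $k$ is much larger than $n^{1/2}$. This is far fewer sites than parameters. The normal term comes from products of scores at different sites, as the next lemma shows. Let $s_i$ be the score of site $i$ at $t^*$.

**Lemma 1.** *Under the assumptions of Theorem 1, $Z_n=(2r)^{-1/2}\sum_{i\ne l}s_i^\top(G_1-G_0)s_l$ converges in distribution to $N(0,1)$.*

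## 3 Corrected tests

Let $\hat t^0$ maximize $L$ over $\Theta_0$. The parametric bootstrap simulates alignments with branch lengths $\hat t^0$ and recomputes the statistic. Write $\Lambda^*$ for the recomputed statistic and $\mathbb P^*$ for its conditional law given the data.

**Theorem 2.** *Suppose that Condition A holds, $\delta\le\delta_0$ and $m\ge n^{1/3}(\log n)^{c_*}$.*

*(a) The statistic $\{\Lambda-r-b_n(\hat t^0)\}/(2r)^{1/2}$ converges in distribution to $N(0,1)$.*

*(b) In probability, $\sup_x|\mathbb P^*(\Lambda^*\le x)-\mathbb P(\Lambda\le x)|\to0$.*

*Hence both tests have asymptotic size $\alpha$.*

For example, when $m=n^{2/5}$, the chi-square test has size tending to one while the bootstrap test is asymptotically exact.

## 4 Discussion

The threshold $n^{1/2}$ is sharp under our assumptions, but those assumptions have limits. The branches are short and comparable in length, and we have not optimized $\delta_0$ or $c_*$. The topology and $Q$ are known, and the rate does not vary across sites.

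The likelihood is maximized over a box. With probability tending to one, both maximizers are interior and each is the only stationary point of its problem. We do not prove that there are no higher maxima outside the box. We also do not claim that the exponent $1/3$ in Theorem 2 is optimal. It would be interesting to find the exact bootstrap threshold, and to extend Corollary 1 to the whole reconstruction regime.

## 5 Appendix

Constants $c,C>0$ depend only on $Q$ and $K$, and we decrease $\delta_0$ as needed. We write $\tilde O(a)$ for a quantity bounded by $C(\log n)^{c'}a$ with $c'$ absolute. The constant $c_*$ is taken larger than three times every exponent $c'$ that occurs. The Euclidean and operator norms are $\|\cdot\|$, and the Frobenius norm is $\|\cdot\|_F$. For a symmetric tensor $B$, put $\|B\|_\infty=\max_{e_1}\sum_{e_2,\dots,e_j}|B_{e_1\cdots e_j}|$.

Some leaf has depth at most $\log_2n$. By Condition A, the tree therefore has diameter $O(\log n)$.

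We use coordinates $t_e=t_e^*(1+u_e)$. Suprema over $u$ range over the image of $\Theta_1$. The two subspaces become $\mathcal V_1=\mathbb R^{\mathcal E}$ and $\mathcal V_0=\{u:(t_e^*u_e)_e\in\mathcal V\}$.

For one site, let $\sigma$ be the states at all vertices and $x$ the leaf states. Let $\ell(u)$ and $\ell^c(u)$ be the log-likelihoods of $x$ and of $\sigma$. We say that $e$ carries a substitution if its end states differ, and write $\xi_e$ for the indicator of this event. Then $\mathbb E\xi_e=t_e^*\{1+O(\delta)\}$.

The mixed derivatives of $\ell^c$ vanish. The functions $P_t(a,a)$ and $P_t(a,b)/t$, $a\ne b$, are analytic and positive at $t=0$. Hence
$$\partial_e^j\ell^c(u)=(-1)^{j-1}(j-1)!\,(1+u_e)^{-j}\xi_e+O(\delta^j),\qquad 1\le j\le5. \tag{2}$$

Distances between edges are taken in the line graph. For a tuple $\mathbf e=(e_1,\dots,e_j)$ with $j\le5$, let $d(\mathbf e)$ be the largest distance between two of its edges. Put
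$$\omega_{\mathbf e}=\gamma^{d(\mathbf e)},\qquad\gamma=1/(144K^4),$$
so that $\sum_{\mathbf e:e_1=e}\omega_{\mathbf e}\le C$. Finally, put
$$\zeta=\nabla\ell^c(0),\quad s=\nabla\ell(0)=\mathbb E(\zeta\mid x),\quad y_{\mathbf e}=\partial_{\mathbf e}\ell(0)-\mathbb E\partial_{\mathbf e}\ell(0),\quad U=ss^\top+\nabla^2\ell(0).$$
Let $h=(y_{ef})$ be the centred Hessian and $D=\operatorname{diag}(\mu_e)$. A subscript $i$ or $l$ denotes the site.

### 5.1 Proof outline

Lemmas 2 and 3 control the derivatives at one site, and Lemma 4 bounds the inverse information. Lemma 5 expands each maximized log-likelihood to fourth order. Lemma 6 shows that the terms other than the quadratic form in Lemma 1 are close to their mean. We evaluate this mean by comparison with the model in which all states are observed. Theorem 2 also needs the stability of $b_n$, which is Lemma 7. The lemmas are proved in Section 5.4.

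### 5.2 Proofs for Theorem 1 and Corollary 1

**Lemma 2.** *Let $\rho_{\mathbf e}(u)=\partial_{\mathbf e}\ell(u)-\partial_{\mathbf e}\ell^c(u)$ and $\Xi_e=\sup_u\sum_{\mathbf e:e_1=e}|\rho_{\mathbf e}(u)|$. Then*
$$|\rho_{\mathbf e}(u)|\le C,\qquad\mathbb E\sup_u|\rho_{\mathbf e}(u)|\le C\delta^2\omega_{\mathbf e}^{20},\qquad\mathbb E\,\Xi_e^p\le\delta^2(Cp^4)^p\quad(p\ge1).$$

Let $M_j^\circ$ be the diagonal tensor with entries $(-1)^{j-1}(j-1)!\mu_e$. Lemma 2 and (2) give
$$\mathbb E|\partial_{\mathbf e}\ell(0)|^p+\mathbb E|y_{\mathbf e}|^p\le C\delta\omega_{\mathbf e}^{2p}\qquad(1\le p\le10), \tag{3}$$
$$|(M_j-M_j^\circ)_{\mathbf e}|\le C\delta m\,\omega_{\mathbf e}\qquad(j=2,3,4). \tag{4}$$

**Lemma 3.** *(a) $\mathbb E\zeta_e\zeta_f=0$ unless $e=f$, and $\mathbb E\zeta_e\zeta_f\zeta_g=0$ unless $e=f=g$.*

*(b) For every vector $v$ and $2\le p\le6$, $\mathbb E|v^\top s|^p\le\mathbb E|v^\top\zeta|^p\le C\delta\|v\|^p$.*

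*(c) $\mathbb EU=0$, and $\mathbb E\{\operatorname{tr}(BU)\}^2\le C\delta\|B\|_F^2$ for every symmetric matrix $B$.*

**Lemma 4.** *For $G=G_0,G_1$, we have $\|G\|\le C/m$ and $\|G\|_\infty\le C(\log n)/m$. The same holds for the matrix $G^\circ$ obtained by using $D$ in place of $J$.*

**Lemma 5.** *With probability $1-O(n^{-1})$, the following holds for $\Theta_0$ and for $\Theta_1$. The log-likelihood is strictly concave, its maximizer $\hat u$ is interior, $\|\hat u\|_\infty=\tilde O(m^{-1/2})$, and*
$$2\{L(\hat u)-L(0)\}=A_2+A_3+A_4+\tilde O(nm^{-3/2}).$$

**Lemma 6.** *For either subspace, the random variable*
$$A_2+A_3+A_4-\mathbb E(A_2+A_3+A_4)-\sum_{i\ne l}s_i^\top Gs_l$$
*has $L^2$ norm $\tilde O\{(n/m)^{1/2}+nm^{-3/2}\}$.*

**Proof of Theorem 1.** The mean $\mathbb EA_2=\operatorname{tr}(GJ)$ is the dimension of the subspace. Part (a) follows by applying Lemmas 5 and 6 to both subspaces, subtracting, and using Lemma 1. We prove (b) in three steps.

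*Step 1: comparison with complete data.* Put $y^\circ_{ee}=-\zeta_e$ and $y^\circ_{eee}=2\zeta_e$, and let $y^\circ_{\mathbf e}=0$ for all other pairs and triples. By (2) and Lemma 2,
$$\mathbb E|y_{\mathbf e}-y^\circ_{\mathbf e}|^p\le C\delta^2\omega_{\mathbf e}^p\qquad(2\le p\le4).$$
By (2), both $k\mathbb E\zeta_e^2$ and $k\mathbb E\zeta_e^3$ equal $\mu_e\{1+O(\delta)\}$. Lemma 3(a) and (4) then give
$$\mathbb E\{v^\top(s-\zeta)\}^2=\mathbb E(v^\top\zeta)^2-v^\top Jv/k\le C\delta^2\|v\|^2 .$$
Also $\|G-G^\circ\|=\|G(D-J)G^\circ\|\le C\delta/m$. Lemma 3(b) and the Cauchy–Schwarz inequality now show that, for $2\le p\le4$,
$$\mathbb E|(Gs)_e|^p\le C\delta m^{-p},\qquad\mathbb E|(Gs-G^\circ\zeta)_e|^p\le C\delta^{3/2}m^{-p}.$$
These bounds survive multiplying each $\zeta_e$ by a constant $1+O(\delta)$. For the rest of this proof we may thus assume that $k\mathbb E\zeta_e^2=\mu_e$.

Define $A_3^\circ$ and $A_4^\circ$ by (1), with $\zeta,y^\circ,M_j^\circ,G^\circ$ in place of $s,y,M_j,G$. By independence of the sites,
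$$\mathbb EA_3=k\,\mathbb E\{h[(Gs)^2]+\tfrac13M_3[(Gs)^3]\}.$$
Replace one factor at a time and apply Hölder's inequality in $L^3$. This gives $|\mathbb EA_3-\mathbb EA_3^\circ|\le C\delta^{1/6}n/m$.

Next, suppose that a centred variable has second and fourth moments at most $\eta\delta$, with $\eta\le1$. A sum of $k$ independent copies then has $L^4$ norm at most $C\eta^{1/4}m^{1/2}$. So $z_e$ has $L^4$ norm at most $Cm^{-1/2}$, and the $\mathbf e$ entries of $H_2$ and $H_3$ have $L^4$ norm at most $Cm^{1/2}\omega_{\mathbf e}$. Their replacement errors obey the same bounds with an extra factor $\delta^{1/8}$. In particular, $w_e$ has $L^2$ norm at most $C$, and its error has norm at most $C\delta^{1/8}$. Using $\|G\|\le C/m$ for the last term of $A_4$, we get $\mathbb E|A_4-A_4^\circ|\le C\delta^{1/8}n/m$.

*Step 2: the mean.* Put $a_e=\mu_e^{-1/2}$ and $X_e=a_e\sum_i\zeta_{ie}$. The matrix $\Pi=D^{1/2}G^\circ D^{1/2}$ is an orthogonal projection. It equals $I$ for $\mathcal V_1$ and $I-R$ for $\mathcal V_0$. With $Y=\Pi X$ and $W_e=Y_e(X_e-Y_e)$, we have
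$$A_3^\circ=\sum_ea_e\big(\tfrac23Y_e^3-X_eY_e^2\big),\qquad A_4^\circ=\sum_ea_e^2\big(\tfrac23X_eY_e^3-\tfrac12Y_e^4\big)+\sum_{e,f}a_ea_f\Pi_{ef}W_eW_f .$$

By Lemma 3(a), $X$ has identity covariance, and its only nonzero third moments are $\mathbb EX_e^3=a_e\{1+O(\delta)\}$. Since $\sum_f|\Pi_{ef}|^3\le1$,
$$\mathbb EA_3^\circ=\tfrac23\sum_{e,f}a_ea_f\Pi_{ef}^3-\sum_ea_e^2\Pi_{ee}^2+O(\delta n/m).$$
By Lemma 3(b), fourth cumulants of linear forms in $X$ with coefficient vectors of norm at most one are $O(1/m)$. Up to this error,
$$\mathbb EX_eY_e^3=\mathbb EY_e^4=3\Pi_{ee}^2,\qquad\mathbb EW_eW_f=\Pi_{ef}(I-\Pi)_{ef}.$$
By Lemma 4, these errors contribute $\tilde O(n/m^2)$ in total. Therefore
$$\mathbb E(A_3+A_4)=\psi(\Pi)+O\{(\delta^{1/8}+\varepsilon_n)n/m\},\qquad\psi(\Pi)=\tfrac12\sum_ea_e^2\Pi_{ee}^2-\tfrac13\sum_{e,f}a_ea_f\Pi_{ef}^3 .$$

*Step 3: positivity.* In $\psi(R)+\psi(I-R)$ the off-diagonal terms cancel. The diagonal terms add up to $\frac16\sum_ea_e^2=\psi(I)$. Hence $\psi(I)-\psi(I-R)=\psi(R)=\beta_n$.

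The matrix $N=(a_ea_fR_{ef}^2)$ is positive semidefinite by the Schur product theorem, so $0\le\operatorname{tr}(RN)\le\operatorname{tr}N$. As $\beta_n=\frac12\operatorname{tr}N-\frac13\operatorname{tr}(RN)$, it lies between $\frac16\operatorname{tr}N$ and $\frac12\operatorname{tr}N$. Now use $m/K\le\mu_e\le Km$ and
$$r/3\le r^2/(2n-3)\le\sum_eR_{ee}^2\le r .$$
This gives the bounds on $\beta_n$. For small $\delta_0$ and large $n$, the error term is less than $\beta_n/2$. ∎

**Proof of Corollary 1.** The variable $(\chi_r^2-r)/(2r)^{1/2}$ tends in law to $N(0,1)$. Suppose that $b_n/(2r)^{1/2}\to\lambda$. If $\lambda<\infty$, Theorem 1 gives $(\Lambda-r)/(2r)^{1/2}\to N(\lambda,1)$. If $\lambda=\infty$, it gives $(\Lambda-r)/b_n\to1$ in probability. This proves the formula for the size. Since $b_n/r^{1/2}\asymp n^{1/2}/m$, the equivalence follows by passing to subsequences. ∎

### 5.3 Proof for Theorem 2

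**Lemma 7.** *At any parameter satisfying Condition A, the derivative of $b_n$ in a direction $v\in\mathcal V_0$ is $\tilde O(n/m)\|v\|_\infty$.*

**Proof of Theorem 2.** Work on the event of Lemma 5. The relative errors of $\hat t^0$ are $\tilde O(m^{-1/2})$, and the height errors are $\delta\,\tilde O(m^{-1/2})$. So the segment from $t^*$ to $\hat t^0$ satisfies Condition A with any fixed constant $K_0'\in(K_0,K/2)$, for large $n$. Lemma 7 gives
$$b_n(\hat t^0)-b_n(t^*)=\tilde O(nm^{-3/2})=o(n^{1/2}).$$
The remainder in Theorem 1(a) is also $o_p(n^{1/2})$. This proves (a).

Theorem 1 holds along every sequence of parameters satisfying Condition A with $K_0'$. Hence, uniformly over these parameters $t$, the Kolmogorov distance between the law of $\Lambda$ and $N(r+b_n(t),2r)$ tends to zero. Apply this at $t^*$ and at $\hat t^0$ to obtain (b). ∎

### 5.4 Proofs of the lemmas

**Proof of Lemma 2.** The argument combines a Peierls estimate with disagreement between independent copies, as in van den Berg and Maes (1994).

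Given $\sigma$, let $\nu_u$ be the conditional law, under parameter $u$, of a configuration with the same leaf states. Draw five independent replicas from $\nu_u$. Let $\Delta$ be the set of vertices at which some replica differs from $\sigma$. Let $N_e$ be the size of the component of $\Delta$ that meets $e$, or zero if there is none.

*Step 1: components are small.* Let $\mathcal D$ be a set of $d\ge1$ internal vertices. Let $\mathcal A_{\mathcal D}$ be the event that a given replica differs from $\sigma$ on $\mathcal D$ and agrees with it at all neighbours of $\mathcal D$ outside $\mathcal D$. At least $d+2$ edges have exactly one end in $\mathcal D$. On $\mathcal A_{\mathcal D}$, each of them carries a substitution in $\sigma$ or in the replica.

Let $\eta$ be the number of substitutions of $\sigma$ on the edges meeting $\mathcal D$. On those edges the replica has at least $d+2-\eta$ substitutions, and resetting it to $\sigma$ on $\mathcal D$ leaves $\eta$. This map is at most $C^d$-to-one, so
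$$\sup_u\nu_u(\mathcal A_{\mathcal D})\le\min\{1,C^d\delta^{d+2-2\eta}\}.$$
Also $\mathbb P(\eta=j)\le C^d\delta^j$ for $0\le j\le 3d$, and $\max(j,d+2-j)\ge1+\lceil d/2\rceil$. Hence
$$\mathbb E\sup_u\nu_u(\mathcal A_{\mathcal D})\le C^d\delta^{1+\lceil d/2\rceil}.$$

If $\Delta$ has a component of size $j$, then $\mathcal A_{\mathcal D}$ occurs for some replica and some subset $\mathcal D$ of that component with $|\mathcal D|\ge j/5$. There are at most $C^j$ choices of a component meeting $e$ and such a subset. For small $\delta_0$ and $j\geq 1$, we obtain
$$\mathbb E\sup_u\mathbb P_u(N_e=j\mid\sigma)\le C^j\delta^{1+\lceil j/10\rceil}\le C\delta^2\gamma^{20j}. \tag{5}$$

*Step 2: derivatives are local.* Differentiation gives
$$\partial_{\mathbf e}\ell(u)=\sum\kappa_u(\partial_{B_1}\ell^c,\dots,\partial_{B_p}\ell^c). \tag{6}$$
Here the sum is over partitions of the tuple into blocks $B_1,\dots,B_p$, and $\kappa_u$ is the joint cumulant under $\nu_u$. Each nonzero argument is a bounded function of the states on one edge.

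Let $f_1,\dots,f_p$ be such functions, with $p\ge2$, and put $\vartheta=\exp(2\pi\mathrm i/p)$. Cartier's formula [see Sylvester (1975)] expresses the cumulant through replicas $\sigma^1,\dots,\sigma^p$:
$$\kappa_u(f_1,\dots,f_p)=\frac1p\,\mathbb E_u\Big[\prod_{b=1}^p\sum_{a=1}^p\vartheta^af_b(\sigma^a)\,\Big|\,\sigma\Big].$$
It holds because all joint cumulants of the inner sums of order less than $p$ vanish.

Condition on the set of vertices at which these replicas all agree. If both ends of one of the $p$ edges lie in this set, the product is zero. Suppose instead that one side of a vertex in this set contains $j$ of the edges, with $0<j<p$. By the Markov property, shifting the replicas cyclically on that side preserves their conditional law. The shift multiplies the product by $\vartheta^{\pm j}\ne1$, so its conditional mean is zero. In every other case, one component of $\Delta$ meets all the edges.

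The term of (6) with $p=1$ differs from $\partial_{\mathbf e}\ell^c(u)$ by at most $C\,\mathbb P_u(N_{e_1}\ge1\mid\sigma)$, and both vanish unless all edges of $\mathbf e$ coincide. Thus
$$|\rho_{\mathbf e}(u)|\le C\,\mathbb P_u(\text{one component of }\Delta\text{ meets every edge of }\mathbf e\mid\sigma).$$
Such a component has at least $\max\{1,d(\mathbf e)\}$ vertices. The first two claims follow, using (5).

A component of size $j$ meets at most $3j$ edges, so $\Xi_e\le C\sup_u\mathbb E_u(N_e^4\mid\sigma)$. Jensen's inequality and (5) give $\mathbb E\,\Xi_e^p\le C^p\delta^2\sum_jj^{4p}e^{-j}$, which proves the last claim. ∎

**Proof of Lemma 3.** By reversibility, $\sigma$ can be generated outward from any vertex, one edge at a time. The rows of $P_t$ sum to one. So, in any such order, $\zeta_e$ and $\zeta'_e=\zeta_e^2+\partial_e^2\ell^c(0)$ are martingale differences. By (2), they are bounded and have conditional second moments at most $C\delta$.

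For (a), begin with an edge of highest multiplicity in the product. The last edge of the product to be generated then occurs only once.

For (b), the first inequality is Jensen's. The martingale Rosenthal inequality [Burkholder (1973)] bounds $\mathbb E|v^\top\zeta|^p$ by $C\{(\delta\|v\|^2)^{p/2}+\delta\sum_e|v_e|^p\}$.

For (c), (6) gives $U=\mathbb E\{\zeta\zeta^\top+\nabla^2\ell^c(0)\mid x\}$. Hence $\operatorname{tr}(BU)$ is the conditional mean of
$$\sum_e\Big(B_{ee}\zeta'_e+2\zeta_e\sum_{f\text{ before }e}B_{ef}\zeta_f\Big).$$
This is a sum of martingale differences with variance at most $C\delta\|B\|_F^2$. ∎

**Proof of Lemma 4.** By (4), $J$ is diagonally dominant with eigenvalues of order $m$. This gives both operator norm bounds, and $\|G_1\|_\infty\le C/m$.

For $G_0$, rescale to $\tilde J_{ef}=\delta^2J_{ef}/(mt_e^*t_f^*)$. This matrix satisfies
$$|\tilde J_{ef}-(\delta/t_e^*)1\{e=f\}|\le C\delta\gamma^{d(e,f)}. \tag{7}$$
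It suffices to show that the matrix $\tilde G$ built from $\tilde J$ and $\mathcal V$ has $\|\tilde G\|_\infty\le C\log n$. Only (7) is used, so the argument also applies to $D$.

Orient the edges away from the root, and orient $e_0$ arbitrarily. For a function $\phi$ on the vertices of the unrooted tree that vanishes at the leaves, let $\nabla\phi$ list its drops along the edges. With $\mathcal W$ the space of these gradients, $\mathcal V=\mathcal W+\mathbb R1_{e_0}$.

*Step 1: gradients.* Let $\Gamma=\nabla(\nabla^\top\tilde J\nabla)^{-1}\nabla^\top$. For an internal vertex $v$, put $\theta^v=\nabla(\nabla^\top\tilde J\nabla)^{-1}1_v$, and put $\theta^v=0$ for a leaf. Each column of $\Gamma$ is a difference of two such vectors. Fix an internal vertex $v$ and reorient the edges away from it. This preserves (7).

Suppose that the edges have conductances in $[1/(2K),2K]$, the leaves are grounded, and a current enters at $v$. By induction from the leaves, an edge together with everything beyond it has effective resistance in $[1/(2K),4K]$. So currents on adjacent edges have ratio at most $9K^2$. The voltage drops are positive, and on adjacent edges they have ratio at most $36K^4$.

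Let $\mathcal K$ be the compact convex set of nonnegative vectors $\theta$ with $\sum_e\theta_e=1$ and $\theta_e\le36K^4\theta_f$ for all adjacent $e,f$. Its elements are strictly positive. For $\theta\in\mathcal K$, (7) and the choice of $\gamma$ give
$$c_e(\theta):=(\tilde J\theta)_e/\theta_e=\delta/t_e^*+O(\delta)\in[1/(2K),2K].$$
Map $\theta$ to the normalized voltage drops for the conductances $c_e(\theta)$. This is a continuous map of $\mathcal K$ into itself, so it has a fixed point by Brouwer's theorem.

At a fixed point, $\theta$ is a gradient and $\tilde J\theta=(c_e\theta_e)_e$ is a positive flow whose only source is $v$. Hence $\theta^v$ is a multiple of $\theta$, and $(c_e\theta_e^v)_e$ is a positive unit flow from $v$. The edges at any given distance from $v$ carry total flow at most one. Thus $\|\theta^v\|_1\le C\log n$, and so $\|\Gamma\|_\infty\le C\log n$.

*Step 2: the root edge.* With $g=(I-\Gamma\tilde J)1_{e_0}$, we have
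$$\tilde G=\Gamma+gg^\top/(g^\top\tilde Jg),\qquad\|g\|_1\le C\log n,\qquad\|g\|\le C.$$
Consider the unit flow through $e_0$ that splits evenly at every vertex on both sides. It is orthogonal to $\mathcal W$ and has squared norm at most $3$. Its inner product with $g$ is one, so $g^\top\tilde Jg\ge c\|g\|^2\ge c/3$. The bound on $\tilde G$ follows. ∎

**Proof of Lemma 5.** *Step 1: concentration.* We use Theorem 6.20 of Ledoux and Talagrand (1991). For independent copies $X_i$ of a centred vector in a Banach space and $p\ge2$, it gives
$$\Big\|\sum_{i\le k}X_i\Big\|_{L^p}\le Cp\Big(\Big\|\sum_{i\le k}X_i\Big\|_{L^1}+k^{1/p}\|X_1\|_{L^p}\Big).$$
Take $p=\lceil\log n\rceil$. Apply this to $(y_{\mathbf e})_{e_1=e}$ with the $\ell_1$ norm, and to the centred versions of $\xi_e$ and $\Xi_e$. By (3) and Lemma 2, the first term in parentheses is at most $Cm^{1/2}$ and the second is at most $Cp^4m^{1/p}$.

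Markov's inequality and a union bound give an event of probability $1-O(n^{-1})$ on which $\|H_j\|_\infty=\tilde O(m^{1/2})$ for $j\le4$. On the same event, for all $e$,
$$\sum_i\xi_{ie}\asymp m,\qquad\sum_i\Xi_{ie}\le C\delta m+\tilde O(m^{1/2}).$$
By (2), we then have $\sup_u\|\nabla^jL(u)\|_\infty\le Cm$ for $j\le5$. Gershgorin's theorem gives $\nabla^2L(u)\preceq-cmI$ throughout the box.

*Step 2: the maximizer.* Lemma 4 gives $\|z\|_\infty=\tilde O(m^{-1/2})$. Consider the ball $\|u\|_\infty\le2\|z\|_\infty$ in the relevant subspace. It lies in the interior of the parameter set, because heights are sums of $O(\log n)$ branch lengths. Since $GJu=u$ on this ball,
$$u+G\nabla L(u)=z+G\{H_2u+\tfrac12M_3[u,u,\cdot]\}+\tilde O(m^{-1/2})\|u\|_\infty^2 ,$$
where the error is in the sup norm. The right side is within $\tilde O(m^{-1/2})\|u\|_\infty$ of $z$.

So the map $u\mapsto u+G\nabla L(u)$ sends the ball into itself and has a fixed point. That point is stationary in the subspace, and by concavity it is the unique maximizer $\hat u$. The display also shows that $\eta=\hat u-z$ satisfies
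$$\|\eta\|_\infty=\tilde O(m^{-1}),\qquad\|\eta-Gw\|_\infty=\tilde O(m^{-3/2}).$$

*Step 3: the expansion.* Expand $L$ to fourth order. The fifth-order remainder and the term $H_4[\hat u^4]$ are $\tilde O(nm^{-3/2})$. The remaining terms are handled by
$$2H_1^\top\hat u-\hat u^\top J\hat u=A_2-\eta^\top J\eta,$$
$$H_2[\hat u^2]+\tfrac13M_3[\hat u^3]=A_3+2\eta^\top w+\tilde O(nm^{-3/2}),$$
$$2\eta^\top w-\eta^\top J\eta=w^\top Gw-(\eta-Gw)^\top J(\eta-Gw)=w^\top Gw+\tilde O(nm^{-2}).$$
Replacing $\hat u$ by $z$ in $H_3[\hat u^3]$ and $M_4[\hat u^4]$ costs $\tilde O(nm^{-3/2})$. Adding the terms proves the lemma. ∎

**Proof of Lemma 6.** *Step 1: decomposition.* Each $A_j$ is a finite sum of expressions
$$\sum_{\mathbf e^1,\dots,\mathbf e^j}c(\mathbf e^1,\dots,\mathbf e^j)\prod_{b=1}^j\sum_{i=1}^ky_{i,\mathbf e^b}.$$
The coefficient contracts copies of $G$ and of $M_3,M_4$ along a tree. There are $j-1$ more copies of $G$ than of the $M$'s. By Lemma 4 and (4), if any one edge index is held fixed, then
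$$\sum|c(\mathbf e^1,\dots,\mathbf e^j)|\prod_b\omega_{\mathbf e^b}=\tilde O(m^{1-j}). \tag{8}$$

Partition the $j$ factors into blocks according to which site indices coincide. Write the product over each block as its mean plus a centred part, and expand. Consider a resulting term with $a$ averaged blocks and $f$ centred blocks. Averaged blocks have size at least two, so $2a+f\le j$. The terms with $f=0$ make up the expectation.

For $f\ge1$, the term is a sum over $f$ distinct sites of a completely degenerate kernel, multiplied by a count that is at most $k^a$. Its $L^2$ norm is at most $Ck^{a+f/2}$ times that of the kernel. By (3) and Hölder's inequality, an averaged block is at most $C\delta\prod\omega_{\mathbf e^b}$ in absolute value. A centred block has $L^2$ norm at most $C\delta^{1/2}\prod\omega_{\mathbf e^b}$. With (8), the term therefore has norm
$$\tilde O(n\,m^{1-j+a+f/2}). \tag{9}$$

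Suppose that one block is a single score. The kernel then has the form $\sum_es_e\chi_e$, where $\chi$ depends on the other sites. By Lemma 3(b), its second moment is at most $C\delta\sum_e\mathbb E\chi_e^2$. Bounding each $\chi_e$ by (8) replaces $n$ by $n^{1/2}$ in (9). For $j\ge3$, such terms are thus $\tilde O\{(n/m)^{1/2}\}$.

*Step 2: the remaining terms.* The term with $j=2$ and $f=2$ is $\sum_{i\ne l}s_i^\top Gs_l$. We list the other terms that have no single-score block and whose exponent in (9) exceeds $-3/2$. Put $q_i=s_is_i^\top-J/k$ and use $GJG=G$.

- For $j=2$, the term is $\sum_i\operatorname{tr}(Gq_i)$.
- For $j=3$, we need $(a,f)=(1,1)$ or $(0,2)$, with the Hessian in $H_2[z^2]$ as the singleton. The two terms are $(1-1/k)\sum_i\operatorname{tr}(Gh_i)$ and $\sum_{i\ne l}\operatorname{tr}(Gq_iGh_l)$.
- For $j=4$, we need $(a,f)=(1,2)$, with the two Hessians in $z^\top H_2GH_2z$ as the singletons. The term is $(1-2/k)\sum_{i\ne l}\operatorname{tr}(Gh_iGh_l)$.

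By (9) and $k\ge m$, dropping the corrections $1/k$ and $2/k$ costs $\tilde O(nm^{-3/2})$. Since $q_i+h_i=U_i$, the four terms add up to
$$\sum_i\operatorname{tr}(GU_i)+\sum_{i\ne l}\operatorname{tr}(U_iGh_lG).$$
By Lemma 3(c), the first sum has second moment at most $Cm\|G\|_F^2\le Cn/m$. The second is degenerate, with second moment at most $Ck^2\delta\,\mathbb E\|GhG\|_F^2\le Cn/m^2$. ∎

**Proof of Lemma 1.** Put $G_*=G_1-G_0$ and $g_{il}=s_i^\top G_*s_l$. We have $G_*JG_*=G_*$ and $\operatorname{tr}(G_*J)=r$. Hence
$$\mathbb Eg_{11}=r/k,\qquad\mathbb E(g_{13}g_{23}\mid x_1,x_2)=g_{12}/k,\qquad\mathbb Eg_{12}^2=r/k^2 .$$
By (3), $\mathbb E\|s\|^4\le Cn^2\delta$. Lemmas 3(b) and 4 then give $k\mathbb Eg_{11}^2\le Cn^2/m$ and $k^2\mathbb Eg_{12}^4\le Cn^2/m^2$.

The variables $T_i=\sum_{l<i}g_{il}$ are martingale differences, and $Z_n=(2/r)^{1/2}\sum_iT_i$. Their conditional variances sum to
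$$\frac1k\sum_l(k-l)g_{ll}+\frac2k\sum_{l<l'}(k-l')g_{ll'}.$$
This has mean $(1-1/k)r/2$ and variance at most $C(n^2/m+n)=o(r^2)$. Moreover, $\mathbb Eg_{12}^2g_{13}^2=\mathbb Eg_{11}^2/k^2$, so
$$\sum_i\mathbb ET_i^4\le C(k^2\mathbb Eg_{12}^4+k\mathbb Eg_{11}^2)=o(r^2).$$
The normalized conditional variance therefore tends to one, and Lyapunov's condition holds. The martingale central limit theorem [Hall and Heyde (1980), Corollary 3.1] applies. ∎

**Proof of Lemma 7.** Let $\|v\|_\infty=1$. Let $F(u)=\prod_b\partial_{\mathbf e^b}\ell(u)$ be a product of at most four derivatives, each of order at most four, and put $\Omega=\prod_b\omega_{\mathbf e^b}$. We claim that, at $u=0$,
$$\partial_v\mathbb E_uF(u)=\mathbb E\partial_vF+\sum_fv_f\mathbb E(F\zeta_f)=\tilde O(\delta\Omega). \tag{10}$$
By (3) and Hölder's inequality, $|\mathbb E\partial_vF|\le C\delta\Omega$, and $|\mathbb E(F\zeta_f)|\le C\delta\Omega^2$ for every $f$. Let $\mathcal S$ be the subtree spanned by the edges in the tuples. It has $O(\log n)$ edges, so the edges $f$ that meet $\mathcal S$ contribute $\tilde O(\delta\Omega)$.

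Suppose that the nearer end $o$ of $f$ is at distance $d\ge1$ from $\mathcal S$. Define $F^o$ from (6) by conditioning on $\sigma_o$ as well as on $x$. It depends only on $\sigma_o$ and on the leaves on the side of $o$ containing $\mathcal S$. Hence $\mathbb E(F^o\zeta_f)=0$. Since $F$ is a polynomial in bounded conditional moments, $|F-F^o|$ is at most $C$ times the total variation distance between the two conditional laws of the states on $\mathcal S$.

Along the path from $o$ to $\mathcal S$, these two laws are Markov chains with the same transitions. Run them independently until they meet. The expected total variation distance is then at most the probability that $\sigma$ and one replica differ along the whole path. By (5), this is at most $C\delta^2\gamma^{2d}$.

Taking the geometric mean of our two bounds gives $|\mathbb E(F\zeta_f)|\le C\delta\gamma^d\Omega$. There are at most $C2^d\log n$ such edges, and summing over $d$ proves (10).

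It follows from (10) that $\|\partial_vM_j\|_\infty=\tilde O(m)$ for $j\le4$. Hence $\partial_vG=-G(\partial_vJ)G$ has $\|\partial_vG\|_\infty=\tilde O(1/m)$. Moments of centred derivatives are polynomials in the moments in (10), so they obey the same derivative bound.

Finally, $\mathbb E(A_3+A_4)$ is the sum of the terms with $f=0$ in the proof of Lemma 6. Each is $\tilde O(nm^{1-j+a})=\tilde O(n/m)$. Differentiating any one factor preserves its bound up to a power of $\log n$. The product rule completes the proof. ∎

## References

Brown, R. P. and Yang, Z. (2011). Rate variation and estimation of divergence times using strict and relaxed clocks. *BMC Evol. Biol.* 11, 271.

Burkholder, D. L. (1973). Distribution function inequalities for martingales. *Ann. Probab.* 1, 19–42.

Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.

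Clancy, D., Lyu, H. and Roch, S. (2025a). Likelihood landscape of binary latent model on a tree. arXiv:2501.17622.

Clancy, D., Lyu, H. and Roch, S. (2025b). Sample complexity of branch-length estimation by maximum likelihood. *Proc. ICML*, PMLR 267.

DiCiccio, T., Hall, P. and Romano, J. (1991). Empirical likelihood is Bartlett-correctable. *Ann. Statist.* 19, 1053–1061.

Felsenstein, J. (1981). Evolutionary trees from DNA sequences: a maximum likelihood approach. *J. Mol. Evol.* 17, 368–376.

Goldman, N. (1993). Statistical tests of models of DNA substitution. *J. Mol. Evol.* 36, 182–198.

Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.

He, Y., Meng, B., Zeng, Z. and Xu, G. (2021). On the phase transition of Wilks' phenomenon. *Biometrika* 108, 741–748.

Lawley, D. N. (1956). A general method for approximating to the distribution of likelihood ratio criteria. *Biometrika* 43, 295–303.

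Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. *Ann. Statist.* 16, 356–366.

Roch, S. and Sly, A. (2017). Phase transition in the sample complexity of likelihood-based phylogeny inference. *Probab. Theory Related Fields* 169, 3–62.

Sylvester, G. S. (1975). Representations and inequalities for Ising model Ursell functions. *Comm. Math. Phys.* 42, 209–220.

van den Berg, J. and Maes, C. (1994). Disagreement percolation in the study of Markov fields. *Ann. Probab.* 22, 749–763.

Wilks, S. S. (1938). The large-sample distribution of the likelihood ratio for testing composite hypotheses. *Ann. Math. Statist.* 9, 60–62.

Yan, T., Li, Y., Xu, J., Yang, Y. and Zhu, J. (2023). Likelihood ratio tests in random graph models with increasing dimensions. arXiv:2311.05806.
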